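\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\diff}{\,\mathrm{d}}

\title{A short proof of weak existence for SDEs with integrable drifts\\ and fractional Brownian or L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

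\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
dX_t=b(t,X_t)\,dt+dW^H_t
\]
in $\R^d$, with a fractional Brownian motion $W^H$ and a drift $b\in L_q([0,T],L_p(\R^d))$. Butkovsky and Gallay proved that it has a weak solution whenever $\frac{1-H}q+\frac{Hd}p<1-H$. We give an elementary proof of their theorem in full. The same proof gives their theorem for L\'evy noise and, with a short addition, strong existence in dimension one. The key estimate comes from delaying the drift by a time $h$, comparing the delays $h$ and $2h$ by H\"older's inequality, and summing a geometric series. We use no sewing lemma, John--Nirenberg inequality or Besov space.
\end{abstract}

\section{Introduction}

This note is about the stochastic differential equations (SDEs)
\begin{align}
X_t&=x+\int_0^t b_r(X_r)\diff r+W^H_t,\qquad t\in[0,T],\label{eq:fbm}\\
X_t&=x+\int_0^t b_r(X_r)\diff r+L_t,\qquad t\in[0,T].\label{eq:levy}
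\end{align}
Here $x\in\R^d$, the drift $b$ belongs to $L_q([0,T],L_p(\R^d))$, $W^H$ is a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$, and $L$ is a stable-like L\'evy process of index $\alpha\in(1,2)$. Butkovsky and Gallay \cite{BG} proved that \eqref{eq:fbm} has a weak solution if
\begin{equation}\label{eq:cond}
\frac{1-H}{q}+\frac{Hd}{p}<1-H,
\end{equation}
and that \eqref{eq:levy} has one if
\begin{equation}\label{eq:condlevy}
\frac{\alpha-1}{q}+\frac dp<\alpha-1.
\end{equation}
We give a short proof of both statements (Theorems~\ref{th:fbm} and~\ref{th:levy}), and of strong existence for $d=1$ (Theorem~\ref{th:strong}). All three theorems are due to \cite{BG}; our contribution is the proof.

For Brownian noise, Krylov and R\"ockner \cite{KR} obtained strong well-posedness in the subcritical range $\frac2q+\frac dp<1$, $p\ge2$. Krylov \cite{Kr} later found that weak solutions still exist when $\frac1q+\frac dp\le1$, with the order of integration in the norm depending on whether $p\ge q$. Galeati \cite{Gal} proved a variant of this by a partial Zvonkin transform. These proofs use It\^o's formula, which is not available for $H\ne\frac12$.

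For fBm the standard tool is L\^e's stochastic sewing lemma \cite{Le}. With it, Galeati and Gerencs\'er \cite{GG} covered a part of the range \eqref{eq:cond}, and Butkovsky, L\^e and Mytnik \cite{BLM} reached \eqref{eq:cond} for time-independent drifts. The full range was settled in \cite{BG}, which also has a counterexample when the inequality in \eqref{eq:cond} is reversed. More recently, Butkovsky, L\^e and Matsuda \cite{BLMa} proved strong well-posedness for $H<\frac12$ within the subcritical range $\frac1q+\frac{Hd}p<1-H$. As far as we know, the proof in \cite{BG} is the only one so far that covers all of \eqref{eq:cond}.

That proof bounds all moments of $\int f_r(X_r)\diff r$ and obtains tightness from Kolmogorov's criterion. The moment bound requires two stochastic sewing lemmas, the John--Nirenberg inequality, a lemma on taming singularities, and estimates in Besov spaces. We avoid all of these through two observations. First, the \emph{expectation} of $\int f_r(X_r)\diff r$ can be bounded directly (Lemma~\ref{lem:main}). Second, nothing more is needed: $b$ is the sum of a bounded continuous function and a function of small norm, so a first-moment bound gives tightness and also identifies the limit. We do not recover the higher-moment bounds of \cite{BG}.

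Several ideas below are borrowed. Measuring the drift by its total variation is from \cite{BLM}. The form of Lemma~\ref{lem:main}, with its exponent $1-\frac1q$, and its use as an a priori bound are from \cite[Section~3.3]{BG}. Freezing the drift shortly before the final time, and smoothing with the remaining noise, is the method for densities of Fournier and Printems \cite{FP}, developed in \cite{DR,Rom} and applied to Volterra noise by Olivera and Tudor \cite{OT}. The dyadic summation is the one familiar from the proof of the sewing lemma. Closest in method is the work of Anzeletti, Galeati, Richard and Tanr\'e \cite{AGRT}, who bound space-time norms of the density of a perturbed fBm by duality and a shifted deterministic sewing lemma. They treat equations already known to be well posed, and take their a priori bounds from stochastic sewing.

Section~\ref{s:results} states the theorems and Section~\ref{s:proofs} proves them. One standard fact from measure theory is proved in the Appendix.

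\smallskip
\textbf{Convention on constants}. The letter $C$ stands for a positive finite constant, not necessarily the same at each occurrence. It depends only on $d,p,q,T$ and on the parameters of the noise.

\section{Main results}\label{s:results}

Fix $d\in\N$ and $T>0$. We write $\C([0,T],\R^d)$ for the space of continuous paths with the supremum norm, and $\D([0,T],\R^d)$ for the Skorokhod space. Drifts are Borel functions $[0,T]\times\R^d\to\R^d$.

We use the Volterra representation of fBm \cite[Section~5.1.3]{Nu}. For every $d$-dimensional fBm $W^H$ there is a Brownian motion $B$, generating the same completed filtration, such that
\begin{equation}\label{eq:rep}
W^H_t=\int_0^tK_H(t,s)\diff B_s,\qquad t\in[0,T].
\end{equation}
With a constant $c_H>0$, the kernel is given for $H>\frac12$ by
\begin{equation}\label{eq:K1}
K_H(t,s)=c_H\int_s^t(r-s)^{H-\frac32}(r/s)^{H-\frac12}\diff r,
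\end{equation}
and for $H\le\frac12$ by
\begin{equation}\label{eq:K2}
K_H(t,s)=c_H\Bigl((s/t)^{\frac12-H}(t-s)^{H-\frac12}+(\tfrac12-H)s^{\frac12-H}\int_s^t(r-s)^{H-\frac12}r^{H-\frac32}\diff r\Bigr).
\end{equation}
Given a filtration $\FF=(\F_t)_{t\in[0,T]}$, we call $W^H$ an \emph{$\FF$-fBm} if \eqref{eq:rep} holds with an $\FF$-Brownian motion $B$.

A \emph{weak solution} of \eqref{eq:fbm} consists of a complete filtered probability space, an $\FF$-fBm $W^H$ and a continuous adapted process $X$ such that, almost surely, $\int_0^T|b_r(X_r)|\diff r<\infty$ and \eqref{eq:fbm} holds for all $t$. For \eqref{eq:levy} we ask instead that $L$ be an $\FF$-L\'evy process with the prescribed law and that $X$ be c\`adl\`ag. A solution is \emph{strong} if it is adapted to the completed filtration of the noise.

\begin{theorem}[{Fractional Brownian noise, \cite[Theorem~2.1]{BG}}]\label{th:fbm}
Suppose that $H\in(0,1)$, $p\in[1,\infty)$ and $q\in[1,\infty]$ satisfy \eqref{eq:cond}. Let $x\in\R^d$ and $b\in L_q([0,T],L_p(\R^d))$.
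\begin{enumerate}[(i)]
\item Equation \eqref{eq:fbm} has a weak solution.
\item Let $x^n\to x$, and let $b^n$ be bounded drifts with $b^n\to b$ in $L_q([0,T],L_p(\R^d))$. Let $X^n$ be a strong solution of \eqref{eq:fbm} with $(x^n,b^n)$ in place of $(x,b)$. Then the laws of $(X^n,W^H)$ are tight in $\C([0,T],\R^{2d})$, and each of their limit points is the law of a weak solution of \eqref{eq:fbm}.
\end{enumerate}
\end{theorem}

In \cite{BG} the $b^n$ are also smooth, which guarantees that $X^n$ exists. We need smoothness for nothing else.

For a L\'evy process $L$, define $\Phi$ by $\E e^{i\langle\lambda,L_t\rangle}=e^{-t\Phi(\lambda)}$. As in \cite{BG}, we assume that for some $c_1,c_2>0$,
\begin{equation}\label{eq:symbol}
c_1|\lambda|^\alpha\le\Re\Phi(\lambda)\le c_2|\lambda|^\alpha\qquad\text{for all sufficiently large }|\lambda|.
\end{equation}

\begin{theorem}[{L\'evy noise, \cite[Theorem~2.4]{BG}}]\label{th:levy}
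Suppose that $\alpha\in(1,2)$, $p\in[1,\infty)$ and $q\in[1,\infty]$ satisfy \eqref{eq:condlevy}, and that $L$ satisfies \eqref{eq:symbol}. Let $x\in\R^d$ and $b\in L_q([0,T],L_p(\R^d))$. Then both parts of Theorem~\ref{th:fbm} hold for equation \eqref{eq:levy}, with $L$ in place of $W^H$ and $\D([0,T],\R^{2d})$ in place of $\C([0,T],\R^{2d})$.
\end{theorem}

\begin{theorem}[{Strong solutions, \cite[Theorems~2.3 and~2.5]{BG}}]\label{th:strong}
Let $d=1$. Under the hypotheses of Theorem~\ref{th:fbm}, equation \eqref{eq:fbm} has a strong solution. Under those of Theorem~\ref{th:levy}, so does \eqref{eq:levy}.
\end{theorem}

We prove the integral bound in Section~\ref{s:bound}, under one smoothing assumption on the noise, and check that assumption in Section~\ref{s:noise}. A compactness argument in Section~\ref{s:weak} then gives weak existence. Lemma~\ref{lem:levy} and Section~\ref{s:strong} are not needed for Theorem~\ref{th:fbm}.

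\section{Proofs of the main results}\label{s:proofs}

We write $\|\cdot\|_p$ for the norm of $L_p(\R^d)$, $\|\cdot\|_{q,p}$ for that of $L_q([0,T],L_p(\R^d))$, and $p'$ for the exponent conjugate to $p$. The symbol $\C_c$ denotes the continuous compactly supported functions on $[0,T]\times\R^d$, scalar or vector valued. They are dense for $\|\cdot\|_{q,p}$ when $p,q<\infty$.

In the L\'evy case we put $H:=1/\alpha$, which turns \eqref{eq:condlevy} into \eqref{eq:cond}. We may assume that $q<\infty$. Indeed, if \eqref{eq:cond} holds with $q=\infty$, then it holds for some finite $q$, and $\|\cdot\|_{q,p}\le T^{1/q}\|\cdot\|_{\infty,p}$. Since \eqref{eq:cond} also excludes $q=1$, our hypothesis becomes
\begin{equation}\label{eq:delta}
\theta:=1-\frac1q\in(0,1),\qquad \delta:=(1-H)\theta-\frac{Hd}p>0.
\end{equation}

\subsection{Main integral bound}\label{s:bound}

In this subsection $Y$ is a c\`adl\`ag process in $\R^d$, adapted to a filtration $\FF$, with the following property.

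\begin{assumption}\label{as:noise}
There is a constant $\Gamma$ such that, whenever $0\le s<t\le T$, we can write $Y_t=U+Z$, where $U$ is $\F_s$-measurable, and $Z$ is independent of $\F_s$ and has a continuously differentiable density $\rho$ with
\[
\|\rho\|_{p'}+(t-s)^H\|\nabla\rho\|_{p'}\le\Gamma(t-s)^{-Hd/p}.
\]
\end{assumption}

\begin{lemma}\label{lem:main}
Let $\psi_t=x+\int_0^t\beta_r\diff r$ be adapted, where $x\in\R^d$ and $\beta$ is a measurable process with $V:=\E\int_0^T|\beta_r|\diff r<\infty$. Then for every Borel function $f\ge0$,
\begin{equation}\label{eq:main}
\E\int_0^Tf_t(Y_t+\psi_t)\diff t\le C\|f\|_{q,p}\,(1+V^\theta),
\end{equation}
where $C=C(\Gamma,H,d,p,q,T)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ext}, we may assume that $f\in\C_c$.

\textbf{Step 1: smoothing.} Fix $0\le s<t\le T$, take $U,Z,\rho$ from Assumption~\ref{as:noise}, and put
\[
u(y):=\E f_t(y+Z)=\int_{\R^d}f_t(z)\rho(z-y)\diff z.
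\]
By H\"older's inequality,
\begin{equation}\label{eq:u}
\sup|u|+(t-s)^H\sup|\nabla u|\le\Gamma\|f_t\|_p(t-s)^{-Hd/p}.
\end{equation}
Hence $|u(y)-u(y')|\le2\Gamma\|f_t\|_p(t-s)^{-Hd/p}\min\bigl(1,(t-s)^{-H}|y-y'|\bigr)$. If $\xi$ is $\F_s$-measurable, then $\E f_t(Y_t+\xi)=\E u(U+\xi)$ by independence. We now use $\min(1,a)\le a^\theta$, Jensen's inequality and the identity $-\frac{Hd}p-H\theta=\delta-\theta$. For $\F_s$-measurable $\xi$ and $\eta$ this gives
\begin{equation}\label{eq:step}
\bigl|\E f_t(Y_t+\xi)-\E f_t(Y_t+\eta)\bigr|\le2\Gamma\|f_t\|_p\,(t-s)^{\delta-\theta}\bigl(\E|\xi-\eta|\bigr)^\theta.
\end{equation}

\textbf{Step 2: delaying the drift.} Set $\psi_t:=x$ and $\beta_t:=0$ for $t<0$, and define
\[
I(h):=\E\int_0^Tf_t(Y_t+\psi_{t-h})\diff t,\qquad h\in[0,T].
\]
We have to bound $I(0)$. By dominated convergence, $I(h)\to I(0)$ as $h\to0$.

For $h=T$ we have $\psi_{t-h}=x$. So \eqref{eq:u} with $s=0$ and H\"older's inequality give
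\[
I(T)\le\Gamma\int_0^T\|f_t\|_p\,t^{-Hd/p}\diff t\le C\|f\|_{q,p},
\]
because $Hd/p<\theta$.

Next let $0<h\le T/2$. The integrands of $I(h)$ and $I(2h)$ agree for $t\le h$. For $t>h$ we apply \eqref{eq:step} with $s=t-h$, and then H\"older's inequality in $t$:
\begin{align*}
|I(h)-I(2h)|&\le2\Gamma h^{\delta-\theta}\int_h^T\|f_t\|_p\bigl(\E|\psi_{t-h}-\psi_{t-2h}|\bigr)^\theta\diff t\\
&\le2\Gamma h^{\delta-\theta}\|f\|_{q,p}\Bigl(\E\int_h^T\!\!\int_{t-2h}^{t-h}|\beta_r|\diff r\diff t\Bigr)^\theta\\
&\le2\Gamma h^\delta\|f\|_{q,p}V^\theta.
\end{align*}
The last line holds because, by Fubini's theorem, the expression in brackets is at most $hV$. Since $\delta>0$, summing over $h=2^{-k}T$, $k\ge1$, gives $|I(0)-I(T)|\le C\|f\|_{q,p}V^\theta$.
\end{proof}

Because $\theta<1$, the lemma bounds the drift of a solution in terms of itself.

\begin{corollary}\label{cor:apriori}
Let $a$ be a bounded drift with $\|a\|_{q,p}\le M$, and let $X$ be a c\`adl\`ag adapted process with $X_t=x+\int_0^ta_r(X_r)\diff r+Y_t$. Then for every Borel function $f\ge0$,
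\begin{equation}\label{eq:krylov}
\E\int_0^Tf_t(X_t)\diff t\le K\|f\|_{q,p},
\end{equation}
where $K=K(\Gamma,H,d,p,q,T,M)$.
\end{corollary}

\begin{proof}
Take $\beta_r=a_r(X_r)$, so that $V$ is finite. With $f=|a|$, \eqref{eq:main} gives $V\le CM(1+V^\theta)$. Thus $V\le\max(1,(2CM)^q)$, and we insert this into \eqref{eq:main}.
\end{proof}

\subsection{Verification of Assumption~\ref{as:noise}}\label{s:noise}

\begin{lemma}\label{lem:fbm}
Every $\FF$-fBm satisfies Assumption~\ref{as:noise}.
\end{lemma}

\begin{proof}
We first check the well-known bound $K_H(t,s)\ge c_H(t-s)^{H-\frac12}$. In \eqref{eq:K1} it follows from $r/s\ge1$. In \eqref{eq:K2} it follows from $(r-s)^{H-\frac12}\ge(t-s)^{H-\frac12}$ and
\[
(\tfrac12-H)s^{\frac12-H}\int_s^tr^{H-\frac32}\diff r=1-(s/t)^{\frac12-H}.
\]
Now take $U=\int_0^sK_H(t,r)\diff B_r$ and $Z=\int_s^tK_H(t,r)\diff B_r$. Then $Z$ is independent of $\F_s$, and its coordinates are independent centred Gaussians of variance
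\[
\sigma^2=\int_s^tK_H(t,r)^2\diff r\ge\frac{c_H^2}{2H}(t-s)^{2H}.
\]
By scaling, its density satisfies $\|\rho\|_{p'}+\sigma\|\nabla\rho\|_{p'}=C\sigma^{-d/p}$.
\end{proof}

For L\'evy noise we follow the argument of Schilling, Sztonyk and Wang \cite{SSW}, which rescales the process and keeps only the small jumps.

\begin{lemma}\label{lem:levy}
An $\FF$-L\'evy process satisfying \eqref{eq:symbol} with $\alpha\in(1,2)$ satisfies Assumption~\ref{as:noise} with $H=1/\alpha$.
\end{lemma}

\begin{proof}
Take $U=L_s$ and $Z=L_t-L_s$, and put $h=t-s$. By scaling, it suffices to show that $h^{-H}L_h$ has a smooth density which, together with its gradient, is bounded in $L_{p'}(\R^d)$ uniformly in $h\in(0,T]$. The constants below do not depend on $h$.

Since $\alpha<2$, \eqref{eq:symbol} rules out a Gaussian part. By \eqref{eq:symbol} and the continuity of $\Phi$, the L\'evy measure $\nu_h$ of $h^{-H}L_h$ satisfies
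\[
c_1|\lambda|^\alpha-C\le h\Re\Phi(h^{-H}\lambda)=\int(1-\cos\langle\lambda,z\rangle)\,\nu_h(\mathrm{d}z)\le c_2|\lambda|^\alpha+C,\qquad\lambda\in\R^d.
\]
As $1\wedge|z|^2\le C\int_{|\lambda|\le1}(1-\cos\langle\lambda,z\rangle)\diff\lambda$, the upper bound gives $\int(1\wedge|z|^2)\,\nu_h(\mathrm{d}z)\le C$. Therefore the function
\[
\Phi_h(\lambda):=\int_{|z|\le1}\bigl(1-e^{i\langle\lambda,z\rangle}+i\langle\lambda,z\rangle\bigr)\,\nu_h(\mathrm{d}z)
\]
satisfies $\Re\Phi_h(\lambda)\ge c_1|\lambda|^\alpha-C$, and its partial derivatives of every positive order are bounded by $C(1+|\lambda|)$. So the characteristic functions $e^{-\Phi_h}$ form a bounded subset of the Schwartz space, and by Fourier inversion so do the corresponding densities. By the L\'evy--Khintchine formula, the law of $h^{-H}L_h$ is the convolution of such a density with a probability measure. This convolution preserves smoothness and does not increase the $L_{p'}$ norm of the density or of its gradient.
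\end{proof}

\subsection{Proofs of weak existence}\label{s:weak}

\begin{proof}[Proof of Theorems~\ref{th:fbm} and~\ref{th:levy}]
Part (i) follows from part (ii): take $x^n=x$ and smooth compactly supported $b^n\to b$, and construct $X^n$ by Picard iteration. We prove (ii).

In the fractional case let $(Y,N):=(W^H,B)$ and $\Y:=\C([0,T],\R^d)$. In the L\'evy case let $(Y,N):=(L,L)$ and $\Y:=\D([0,T],\R^d)$. Write $\C:=\C([0,T],\R^d)$ and $\psi^n:=X^n-Y$. By Section~\ref{s:noise}, Assumption~\ref{as:noise} holds for the completed filtration of $Y$. By Corollary~\ref{cor:apriori}, all $X^n$ satisfy \eqref{eq:krylov} with the same $K$.

\textbf{Step 1: tightness.} For a drift $g$ and $(\varphi,y)\in\C\times\Y$ put
\[
R_g(\varphi,y):=\sup_{t\le T}\Bigl|\varphi_t-\varphi_0-\int_0^tg_r(\varphi_r+y_r)\diff r\Bigr|,
\]
whenever the integral exists. For $g\in\C_c$, \eqref{eq:krylov} with $f=|b^n-g|$ gives
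\begin{equation}\label{eq:R}
\E R_g(\psi^n,Y)\le K\|b^n-g\|_{q,p}.
\end{equation}
Consequently,
\[
\E\sup_{|t-s|\le h}|\psi^n_t-\psi^n_s|\le h\sup|g|+2K\|b^n-g\|_{q,p}.
\]
The right-hand side tends to zero if we let $n\to\infty$, then $h\to0$, and then $g\to b$. Since also $\psi^n_0=x^n\to x$, the sequence $(\psi^n)$ is tight in $\C$ by the Arzel\`a--Ascoli criterion \cite[Theorem~7.3]{Bil}. Hence $(\psi^n,Y,N)$ is tight in $\C\times\Y\times\Y$.

The map $(\varphi,y)\mapsto(\varphi+y,y)$ is continuous from $\C\times\Y$ to $\C([0,T],\R^{2d})$, respectively to $\D([0,T],\R^{2d})$. In the second case, time changes that work for $y$ also work for $\varphi$, because $\varphi$ is uniformly continuous. Thus $(X^n,Y)$ is tight.

\textbf{Step 2: the limit solves the equation.} Consider any subsequence along which $(X^n,Y)$ converges in law. Along a further subsequence, $(\psi^n,Y,N)$ converges in law to some $(\wt\psi,\wt Y,\wt N)$. Put $\wt X:=\wt\psi+\wt Y$. Then $(\wt X,\wt Y)$ has the given limit law, and $\wt\psi_0=x$.

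Convergence in $\Y$ implies pointwise convergence at all but countably many times. So for $f,g\in\C_c$ with $f\ge0$, the nonnegative functionals $\int_0^Tf_t(\varphi_t+y_t)\diff t$ and $R_g(\varphi,y)$ are continuous on $\C\times\Y$, by dominated convergence. By the portmanteau theorem, \eqref{eq:krylov} and \eqref{eq:R} pass to the limit:
\[
\E\int_0^Tf_t(\wt X_t)\diff t\le K\|f\|_{q,p},\qquad \E R_g(\wt\psi,\wt Y)\le K\|b-g\|_{q,p}.
\]
By Lemma~\ref{lem:ext}, the first bound holds for all Borel $f\ge0$. Taking $f=|b|$ shows that $\int_0^T|b_t(\wt X_t)|\diff t<\infty$ almost surely. Taking $f=|b-g|$ gives
\[
\E R_b(\wt\psi,\wt Y)\le\E R_g(\wt\psi,\wt Y)+\E\int_0^T|b_t-g_t|(\wt X_t)\diff t\le2K\|b-g\|_{q,p}.
\]
Letting $g\to b$, we find that $R_b(\wt\psi,\wt Y)=0$ almost surely. That is, almost surely,
\[
\wt X_t=x+\int_0^tb_r(\wt X_r)\diff r+\wt Y_t\qquad\text{for all }t\in[0,T].
\]

\textbf{Step 3: the limit noise.} Let $\wt\FF=(\wt\F_t)$ be the completed filtration generated by $(\wt\psi,\wt Y,\wt N)$; then $\wt X$ is adapted to it. The pair $(\wt Y,\wt N)$ has the law of $(Y,N)$. In particular, it almost surely does not jump at any given time, so all finite-dimensional distributions of $(\psi^n,Y,N)$ converge along our subsequence.

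For $r_1,\dots,r_k\le s<t$, the increment $N_t-N_s$ is independent of $(\psi^n_{r_i},Y_{r_i},N_{r_i})_{i\le k}$. Independence is preserved under convergence in law, so $\wt N_t-\wt N_s$ is independent of $\wt\F_s$. In the L\'evy case this says that $\wt Y=\wt N$ is an $\wt\FF$-L\'evy process, as required.

In the fractional case it says that $\wt N$ is an $\wt\FF$-Brownian motion. Whether \eqref{eq:rep} holds depends only on the joint law of $(W^H,B)$, because a Wiener integral is an $L_2$ limit of linear combinations of increments with deterministic coefficients. Hence \eqref{eq:rep} holds for $(\wt Y,\wt N)$, and $\wt Y$ is an $\wt\FF$-fBm.
\end{proof}

\subsection{Proof of strong existence}\label{s:strong}

As in \cite{BG}, we use the monotone approximation of Gy\"ongy and Pardoux \cite{GP}.

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Let $Y$ be $W^H$ or $L$. Choose smooth compactly supported $g^j$ with $\|g^j-b\|_{q,p}\le2^{-j}$. For $k\ge n\ge1$, the drift $b^{n,k}:=\min(g^n,\dots,g^k)$ is bounded and Lipschitz, and
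\[
\|b^{n,k}-b\|_{q,p}\le\sum_{j\ge n}\|g^j-b\|_{q,p}\le2^{1-n}.
\]
Let $\psi^{n,k}+Y$ be the strong solution with this drift, started at $x$. By Corollary~\ref{cor:apriori} with $f=|b^{n,k}|$, the family $(\psi^{n,k})$ is bounded in $L_1([0,T]\times\Omega)$. By the comparison theorem for ordinary differential equations, $\psi^{n,k}$ is nonincreasing in $k$ and nondecreasing in $n$. By monotone convergence, the iterated limit $\lim_n\lim_k\psi^{n,k}$ exists in $L_1([0,T]\times\Omega)$. So we can choose $k(n)\ge n$ such that $\psi^n:=\psi^{n,k(n)}$ converges in this space.

Since $b^{n,k(n)}\to b$, Step~1 of the previous proof shows that $(\psi^n)$ is tight in $\C$. On a compact subset of $\C$, the $L_1([0,T])$ metric and the supremum metric are uniformly equivalent. Hence $(\psi^n)$ is Cauchy in probability in $\C$. Its limit $\psi$ is adapted to the completed filtration of $Y$. By Step~2 of the previous proof, applied with $(\wt\psi,\wt Y)=(\psi,Y)$, the process $\psi+Y$ solves the equation.
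\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:ext}
Let $p,q\in[1,\infty)$, $K>0$, and let $X$ be a measurable process in $\R^d$. If the bound $\E\int_0^Tf_t(X_t)\diff t\le K\|f\|_{q,p}$ holds for all nonnegative $f\in\C_c$, then it holds for all nonnegative Borel $f$.
\end{lemma}

\begin{proof}
The left-hand side equals $\int f\diff\mu$ for a finite Borel measure $\mu$ on $[0,T]\times\R^d$. Let $A$ be a compact set of Lebesgue measure zero. The functions $(1-k\operatorname{dist}(\cdot,A))_+\in\C_c$ decrease to the indicator of $A$ as $k\to\infty$. Their norms tend to zero by dominated convergence, so $\mu(A)=0$. By inner regularity, $\mu$ is absolutely continuous.

Now let $f\ge0$ be Borel with $\|f\|_{q,p}<\infty$. Choose nonnegative $f^k\in\C_c$ converging to $f$ in norm and Lebesgue-almost everywhere. They also converge $\mu$-almost everywhere, and Fatou's lemma gives the claim.
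\end{proof}

\begin{thebibliography}{99}

\bibitem{AGRT} L.~Anzeletti, L.~Galeati, A.~Richard and E.~Tanr\'e, \emph{On the density of singular SDEs with fractional noise and applications to McKean--Vlasov equations}, arXiv:2506.11900.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BG} O.~Butkovsky and S.~Gallay, \emph{Weak existence for SDEs with singular drifts and fractional Brownian or L\'evy noise beyond the subcritical regime}, arXiv:2311.12013, version of February 2026.

\bibitem{BLMa} O.~Butkovsky, K.~L\^e and T.~Matsuda, \emph{Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts}, arXiv:2611.16344.

\bibitem{BLM} O.~Butkovsky, K.~L\^e and L.~Mytnik, \emph{Stochastic equations with singular drift driven by fractional Brownian motion}, Probab. Math. Phys. \textbf{6} (2025), 857--912.

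\bibitem{DR} A.~Debussche and M.~Romito, \emph{Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise}, Probab. Theory Related Fields \textbf{158} (2014), 575--596.

\bibitem{FP} N.~Fournier and J.~Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli \textbf{16} (2010), 343--360.

\bibitem{Gal} L.~Galeati, \emph{A note on weak existence for singular SDEs}, Stoch. Dyn. \textbf{24} (2024), Paper No.~2450025.

\bibitem{GG} L.~Galeati and M.~Gerencs\'er, \emph{Solution theory of fractional SDEs in complete subcritical regimes}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{GP} I.~Gy\"ongy and \'E.~Pardoux, \emph{On quasi-linear stochastic partial differential equations}, Probab. Theory Related Fields \textbf{94} (1993), 413--425.

\bibitem{Kr} N.~V.~Krylov, \emph{On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$}, Ukrainian Math. J. \textbf{72} (2021), 1420--1444.

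\bibitem{KR} N.~V.~Krylov and M.~R\"ockner, \emph{Strong solutions of stochastic equations with singular time dependent drift}, Probab. Theory Related Fields \textbf{131} (2005), 154--196.

\bibitem{Le} K.~L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. \textbf{25} (2020), Paper No.~38.

\bibitem{Nu} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{OT} C.~Olivera and C.~A.~Tudor, \emph{Existence and Besov regularity of the density for a class of SDEs with Volterra noise}, arXiv:1805.08530.

\bibitem{Rom} M.~Romito, \emph{A simple method for the existence of a density for stochastic evolutions with rough coefficients}, Electron. J. Probab. \textbf{23} (2018), arXiv:1707.05042.

\bibitem{SSW} R.~L.~Schilling, P.~Sztonyk and J.~Wang, \emph{Coupling property and gradient estimates of L\'evy processes via the symbol}, Bernoulli \textbf{18} (2012), 1128--1149.

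\end{thebibliography}

\end{document}
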